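# Dissipativity without derivatives: a sharp Hölder threshold for convergence to Nash equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Li, Sojoudi and Arcak proved that δ-dissipative evolutionary dynamics on a compact strategy space converge to the set of Nash equilibria, assuming that solutions are unique and that the game is differentiable with a weakly continuous derivative. We remove uniqueness and all continuity assumptions on derivatives from their theorem, and make the convergence uniform. For a broad class of dynamics we also remove differentiability. If solutions are unique, continuity of the game suffices. Without uniqueness, Hölder continuity with exponent above 1/3 suffices. The threshold is exact: every Brown–von Neumann–Nash (BNN) trajectory approaches the Nash set in every 1/3-Hölder monotone game, but there is a monotone game, Hölder of every order below 1/3, with a periodic BNN orbit. We also find the optimal convergence rate of the BNN and Smith dynamics.

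## 1. Setting and previous results

Let $S$ be a compact metric space and $\mathcal C=C(S)$, with the supremum norm. Let $\mathcal M$ be the finite signed Borel measures, with total variation norm $\|\cdot\|$. Write $\mathcal M_0$ for those of total mass zero, $\mathcal P$ for the probability measures, and $\langle f,\nu\rangle=\int f\,d\nu$.

As in [1], the *weak* topology is the one generated by $\mathcal C$. Unless a norm is mentioned, $\mathcal P$ carries this compact metrizable topology. Put $|\eta|_o=\max\eta-\min\eta$, so that $|\langle\eta,\nu\rangle|\le|\eta|_o\|\nu\|$ for $\nu\in\mathcal M_0$.

A *game* is a continuous map $F:\mathcal P\to\mathcal C$. Its set $\mathrm{NE}$ of Nash equilibria, which is nonempty and compact, is the zero set of
$$\operatorname{Gap}(\mu)=\max F(\mu)-\langle F(\mu),\mu\rangle .$$
The game is *monotone* if $\langle F(\mu)-F(\mu'),\mu-\mu'\rangle\le0$ for all $\mu,\mu'$. It is *α-Hölder*, for $0<\alpha\le1$, if $\|F(\mu)-F(\mu')\|_\infty\le C\|\mu-\mu'\|^\alpha$.

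A dynamics map $v:\mathcal P\times\mathcal C\to\mathcal M_0$ is called *continuous* if it is continuous into the weak topology. It is *Nash stationary* if $v(\mu,\rho)=0$ exactly when $\langle\rho,\mu\rangle=\max\rho$. A *solution* is a curve $\mu:[0,\infty)\to\mathcal P$ with
$$\tfrac d{dt}\langle f,\mu_t\rangle=\langle f,v(\mu_t,F(\mu_t))\rangle\qquad(f\in\mathcal C,\ t\ge0).$$
This includes the norm-differentiable solutions of [1].

Following [1], $v$ is *δ-dissipative with supply rate* $w:\mathcal M\times\mathcal C\to\mathbb R$ if there are functions $\Sigma,\sigma\ge0$ on $\mathcal P\times\mathcal C$ with these properties:

- $\Sigma$ vanishes exactly where $v$ does.
- For some norm-open $U\supset\mathcal P$, $\Sigma$ has a Fréchet differentiable extension to $U\times\mathcal C$ that is continuous for the product of the weak and supremum topologies.
- For all $\mu\in\mathcal P$ and $\rho,\eta\in\mathcal C$,
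$$\partial_1\Sigma(\mu,\rho)v(\mu,\rho)+\partial_2\Sigma(\mu,\rho)\eta\le-\sigma(\mu,\rho)+w(v(\mu,\rho),\eta).\tag{1}$$

If $w(\nu,\eta)=\langle\eta,\nu\rangle$, then $v$ is *δ-passive*.

**Examples.** Fix $\lambda\in\mathcal P$ of full support, and put $\Psi(y)=\frac12\int(\rho-y)_+^2\,d\lambda$. With $u=\rho-\langle\rho,\mu\rangle$, the *BNN dynamics* [4, 9] have
$$v=u_+\lambda-\langle u_+,\lambda\rangle\mu,\qquad \Sigma=\Psi(\langle\rho,\mu\rangle),\qquad \sigma=2\Sigma\,\langle u_+,\lambda\rangle .$$
The *Smith dynamics* [13, 5] have
$$\langle f,v\rangle=\iint(f(s)-f(s'))(\rho(s)-\rho(s'))_+\,d\lambda(s)\,d\mu(s'),$$
with $\Sigma=\langle\Psi\circ\rho,\mu\rangle$ and $\sigma=-\langle\Psi\circ\rho,v\rangle$. Both are Nash stationary and δ-passive, and $\sigma=0$ exactly where $v=0$ [1, Propositions 5 and 6].

The best general result known to me uses the following hypothesis.

**(D)** $F$ has a weakly continuous, Fréchet differentiable extension to a norm-open neighbourhood of $\mathcal P$, and $w(\nu,DF(\mu)\nu)\le0$ for all $\mu\in\mathcal P$ and $\nu\in\mathcal M_0$.

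**Theorem (Anderson–Li–Sojoudi–Arcak [1, Theorem 1]).** Suppose that solutions exist and are unique, that $v$ is Nash stationary and δ-dissipative, and that (D) holds. Then NE is Lyapunov stable. It is globally attracting if, in addition:

1. $\sigma$ vanishes exactly where $v$ does;
2. $v$ is continuous, and norm-bounded on compact sets;
3. $DF$ is continuous from the weak topology to the operator norm, and each $DF(\mu)$ is weakly continuous;
4. $\partial_1\Sigma$ and $\partial_2\Sigma$ are continuous from the product topology to the operator norm, and each $\partial_1\Sigma(\mu,\rho)$ is weakly continuous.

This extends the finite-strategy theorem of Arcak and Martins [3], which assumes a $C^1$ game and builds on [10, 8]. It also recovers the results of [9, 5] on differentiable monotone games. Among later works, [2] concerns finite approximations. The counterclockwise dissipativity of [12, 11] allows Lipschitz games, but it concerns finitely many strategies, and the only static games it covers are potential games.

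## 2. Results

Put $V(\mu)=\Sigma(\mu,F(\mu))$. Along a solution write $\rho_t=F(\mu_t)$, and define $v_t,\sigma_t,V_t$ accordingly. Call the solution *dissipative* if
$$V_{t_1}+\int^{*}_{[t_0,t_1]}\sigma_t\,dt\le V_{t_0}\qquad(0\le t_0\le t_1).\tag{2}$$
We use the upper integral because [1] does not require $\sigma$ to be measurable.

Call NE *uniformly attracting* if, for each neighbourhood of NE, there is a single time after which all solutions stay in that neighbourhood.

For nondifferentiable games we replace (D) by its incremental form.

**(I)** $w\big(r(\mu-\mu'),\,r(F(\mu)-F(\mu'))\big)\le0$ for all $\mu,\mu'\in\mathcal P$ and $r>0$.

In the δ-passive case, (I) is monotonicity. The next four conditions do not involve the game.

**(R)** For every compact $K\subset\mathcal C$ there are $L>0$ and a modulus of continuity $\varpi$ such that, on $\mathcal P\times K$,
$$v(\mu,\rho)\ge-L\mu,\qquad \|v(\mu,\rho)-v(\mu',\rho')\|\le L\|\mu-\mu'\|+\varpi(\|\rho-\rho'\|_\infty).$$

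**(W)** On $\mathcal M_0\times\mathcal C$, $w(\nu,\eta)=w_0(\nu,\eta)+w_1(\nu)$. Each $w_0(\cdot,\eta)$ is concave and norm-continuous, and $w_1$ is Lipschitz on bounded sets.

**(L)** For every bounded $K\subset\mathcal C$, the maps $v$, $\Sigma$ and $\partial_2\Sigma$ are Lipschitz in norm on $\mathcal P\times K$, with respect to $\|\mu-\mu'\|+|\rho-\rho'|_o$.

**(Q)** On $\mathcal M_0\times\mathcal C$, $w(\nu,\eta)=a(\eta,\eta)+b(\eta,\nu)+c(\nu,\nu)$. The bilinear forms $a,b,c$ are bounded with respect to $|\cdot|_o$ and $\|\cdot\|$, and
$$|\eta|_o\le C\sup_{\xi,\xi'\in\mathcal P}b(\eta,\xi-\xi').$$

Every bounded quadratic supply rate satisfies (W), and the passive one satisfies (Q).

Finally, call $v$ *semidifferentiable* if at each $(\mu,\rho)$ there is a positively homogeneous, possibly nonlinear, map $\Lambda$ with
$$\|v(\mu,\rho+\eta)-v(\mu,\rho)-\Lambda(\eta)\|=o(|\eta|_o).$$

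**Theorem 1.** *Let $F$ be a game, and let $v$ be Nash stationary and δ-dissipative with supply rate $w$. Assume one of the following.*

**(A)** *Condition (D) holds.*

**(B)** *Conditions (I), (R), (W) hold, $v$ is continuous, $\sigma$ is lower semicontinuous, and solutions are unique.*

**(C)** *Conditions (I), (L), (Q) hold and $F$ is α-Hölder with $\alpha>1/3$. The value $\alpha=1/3$ is also allowed if $w(\nu,\eta)=\langle\eta,\nu\rangle$ and $v$ is semidifferentiable.*

*Then every solution is dissipative and NE is Lyapunov stable. If $v$ is continuous and $\sigma>0$ wherever $v\ne0$, then NE is uniformly attracting.*

*If uniqueness is dropped from (B), a dissipative solution still starts from every state, and the stability and attraction statements hold for the family of dissipative solutions.*

Case (A) contains the theorem of [1]. It removes uniqueness, hypotheses 3 and 4, and the boundedness in hypothesis 2, and it strengthens the conclusion. Cases (B) and (C) remove differentiability of the game, at the cost of conditions on the dynamics that the standard examples satisfy.

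**Corollary 2.** *Consider the BNN or Smith dynamics in any monotone game. A dissipative solution starts from every state, and NE is Lyapunov stable and uniformly attracting for these solutions. If solutions are unique, or if $F$ is $\frac13$-Hölder, then every solution is dissipative.*

For example, this covers
$$F(\mu)=\int f(\cdot,s')\,d\mu(s')-\phi(\langle g,\mu\rangle)\,g,$$
with $f$ continuous and antisymmetric, $g\in\mathcal C$, and $\phi(x)=x_+$ or $\sqrt{x_+}$. Such games are in general neither differentiable nor potential games.

The exponent 1/3 cannot be lowered.

**Theorem 3.** *Let $S=[0,1]\times[0,2\pi]$, with $\lambda$ uniform. There is a monotone game, α-Hölder for every $\alpha<1/3$, in which the BNN dynamics have a periodic norm-$C^1$ solution whose Nash gap is a positive constant.*

Our last result quantifies the convergence.

**Theorem 4.** *Suppose there are $\ell>0$ and $d\ge0$ such that*
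$$\lambda\{F(\mu)\ge\max F(\mu)-r\}\ge\ell r^d\qquad(\mu\in\mathcal P,\ 0<r\le|F(\mu)|_o).$$
*Then every dissipative BNN or Smith solution satisfies*
$$\operatorname{Gap}(\mu_t)\le\Big(\frac{2^{d+3}}{\ell\,t}\Big)^{1/(d+1)}.$$
*For each integer $d\ge1$ and both dynamics, the exponent is optimal among monotone games.*

The hypothesis holds on $[0,1]^d$ with Lebesgue measure whenever the functions $F(\mu)$ are uniformly Lipschitz. For finite $S$ it holds with $d=0$, giving the $O(1/t)$ rate that Brown and von Neumann [4] found for zero-sum games.

**Origin of the methods.** Lemma 6 is a form of LaSalle's invariance argument, and Lemma 7 is a quantitative form of Minty's device of testing monotonicity at nearby points. The threshold is analogous to Onsager's for the Euler equations. Section 5 is in the spirit of Constantin, E and Titi [6]. The use of a lacunary series to carry energy across scales in Section 7 goes back to Eyink [7].

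## 3. Stability from the energy inequality, and case (A)

**Lemma 5.** *Let $v$ be continuous and $K\subset\mathcal C$ compact. Then $v$ is norm-bounded on $\mathcal P\times K$. Moreover, let $(\mu^n,\rho^n)$ be continuous curves in $\mathcal P\times K$ such that, with the integral taken weakly,*
$$\mu^n_t=\mu^n_0+\int_0^tv(\mu^n_r,\rho^n_r)\,dr,\qquad \sup_t\|\rho^n_t-F(\mu^n_t)\|_\infty\to0 .$$
*Then a subsequence of $\mu^n$ converges weakly, locally uniformly in $t$, to a solution.*

*Proof.* The set $v(\mathcal P\times K)$ is weakly compact, hence bounded by the Banach–Steinhaus theorem. So the $\mu^n$ are uniformly norm-Lipschitz, and Arzelà–Ascoli gives a convergent subsequence. The integral equation passes to the limit by dominated convergence. The limiting integrand is weakly continuous, so the limit is a solution. ∎

**Lemma 6.** *Let $v$ be Nash stationary and δ-dissipative, and let $\mathcal F$ be a family of dissipative solutions. Then NE is Lyapunov stable for $\mathcal F$. Suppose also that $v$ is continuous, that $\sigma>0$ wherever $v\ne0$, and that $\mathcal F$ is closed under time shifts and locally uniform weak limits. Then NE is uniformly attracting for $\mathcal F$.*

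*Proof.* The function $V$ is continuous on the compact set $\mathcal P$ and vanishes exactly on NE. Hence the sets $\{V<\varepsilon\}$ form a neighbourhood base of NE. They are forward invariant by (2), which proves stability.

If uniform attraction fails, there are $\varepsilon>0$ and $\mu^n\in\mathcal F$ with $V(\mu^n_t)\ge\varepsilon$ on $[0,n]$. On some unit subinterval, $V(\mu^n_t)$ drops by at most $(\max V)/n$. Shift that subinterval to $[0,1]$ and apply Lemma 5. We obtain a member of $\mathcal F$ with $V_t$ constant and positive on $[0,1]$.

Then $\sigma_t>0$ throughout $[0,1]$. Some set $\{t\in[0,1]:\sigma_t>1/j\}$ has positive outer measure, so the upper integral in (2) is positive. This contradicts the constancy of $V_t$. ∎

When $v$ is continuous, the family of all solutions has both closure properties, by Lemma 5. So the main assertion of Theorem 1 reduces to proving (2).

**Proof of (2) in case (A).** The function $V$ extends to a weakly continuous, Fréchet differentiable function on a norm-open neighbourhood of $\mathcal P$. On any ball of $\mathcal M$, the functional $DV(\mu)$ is the uniform limit, as $h\to0$, of the weakly continuous functions
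$$\nu\mapsto\frac{V(\mu+h\nu)-V(\mu)}h .$$
Thus $DV(\mu)$ is automatically weakly continuous on balls.

Take a solution and any sequence $h_n\to0$. The quotients $(\mu_{t+h_n}-\mu_t)/h_n$ converge weakly to $v_t$, and are bounded by Banach–Steinhaus. Hence $V_t$ is differentiable at every $t$. By (1) and (D),
$$V_t'=DV(\mu_t)v_t\le-\sigma_t+w(v_t,DF(\mu_t)v_t)\le-\sigma_t .$$
So $V_t$ is nonincreasing, and $-V'$ is a measurable majorant of $\sigma_t$ with $\int_{t_0}^{t_1}(-V')\le V_{t_0}-V_{t_1}$. ∎

## 4. Case (B): continuous games

We construct a dissipative solution by a time-stepping scheme that uses (I) once per step.

Let $K$ be the compact set of convex combinations of two elements of $F(\mathcal P)$. Take $L,\varpi$ from (R), and let $M$ bound $\|v\|$ on $\mathcal P\times K$. By compactness of $\mathcal P$,
$$\varepsilon_h:=\sup\{\|F(\mu)-F(\mu')\|_\infty:\|\mu-\mu'\|\le Mh\}\to0\qquad(h\to0).$$

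Fix $\mu_0\in\mathcal P$ and $h<1/(2L)$. For a continuous input $\rho:[0,h]\to K$, the equation $\dot\mu_t=v(\mu_t,\rho_t)$ is equivalent to
$$\mu_t=e^{-Lt}\mu_0+\int_0^te^{-L(t-r)}\big(v(\mu_r,\rho_r)+L\mu_r\big)\,dr .$$
The measure $v+L\mu$ is nonnegative and has mass $L$. So the right side maps norm-continuous $\mathcal P$-valued curves to such curves. It is a contraction with constant $2Lh$. We obtain a unique norm-$C^1$ solution, which by (R) depends continuously on $\rho$.

For $\xi\in\mathcal P$, use the input
$$\rho_t=(1-t/h)F(\mu_0)+(t/h)F(\xi).$$
The map $\xi\mapsto\mu_h$ is a continuous self-map of the compact convex set $\mathcal P$. By the Schauder–Tychonoff theorem it has a fixed point. For that fixed point, put
$$\bar v=\frac{\mu_h-\mu_0}h,\qquad \eta=\dot\rho=\frac{F(\mu_h)-F(\mu_0)}h .$$
Then $w(\bar v,\eta)\le0$ by (I), and $\|\dot\mu_t-\bar v\|\le LMh+\varpi(\varepsilon_h)$ by (R).

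Integrate (1) along the step. Apply Jensen's inequality to $w_0$ and the Lipschitz bound to $w_1$. This gives
$$V(\mu_h)-V(\mu_0)+\int_0^h\sigma(\mu_t,\rho_t)\,dt\le\int_0^hw(\dot\mu_t,\eta)\,dt\le h\,w(\bar v,\eta)+o(h)\le o(h),\tag{3}$$
uniformly in $\mu_0$.

Concatenating steps gives continuous curves $(\mu^h,\rho^h)$ with $\|\rho^h_t-F(\mu^h_t)\|_\infty\le\varepsilon_h$. By Lemma 5, $\mu^h$ converges along a sequence $h\to0$ to a solution starting at $\mu_0$. Sum (3) between grid points tending to $t_0$ and $t_1$. Continuity of $V$, lower semicontinuity of $\sigma$ and Fatou's lemma give (2).

The same three facts show that limits of dissipative solutions are dissipative, so Lemma 6 applies to this family. If solutions are unique, the family contains all solutions.

Uniqueness may also be understood in the sense of [1]. Indeed, every solution is norm-Lipschitz, so (R) makes $v_t$ norm-continuous and the solution norm-$C^1$. ∎

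## 5. Case (C): Hölder games

The error in the energy balance over a time $h$ is quadratic in $\rho_{t+h}-\rho_t$. We therefore need $\rho_t$ to have, on average, Hölder exponent 1/2 in time. We show that (I) improves the exponent 1/3 to 1/2 along solutions.

Replacing $\eta$ by $r\eta$ in (1) and letting $r\to\infty$ shows that $a(\eta,\eta)\ge0$. Put $\gamma=\alpha/(1+\alpha)$.

**Lemma 7.** *Let $X^i=(\mu^i,F(\mu^i))$ for $i=0,1$, and let $\theta\in[0,1]$. Put*
$$\bar X=(\bar\mu,\bar\rho)=(1-\theta)X^0+\theta X^1,\qquad \delta=-w(X^1-X^0)\ge0 .$$
*Then $b(F(\bar\mu)-\bar\rho,\ \xi-\bar\mu)\le C\delta^\gamma$ for all $\xi\in\mathcal P$, where $C$ depends only on $F$ and $w$.*

*Proof.* For $0<s\le1$, let $z=\bar\mu+s(\xi-\bar\mu)\in\mathcal P$ and $Z=(z,F(z))$. Since $w$ is a quadratic form, (I) gives
$$w(Z-\bar X)=(1-\theta)w(Z-X^0)+\theta w(Z-X^1)+\theta(1-\theta)\delta\le\delta .$$
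Discard the nonnegative $a$-term on the left and divide by $s$:
$$b(F(z)-\bar\rho,\ \xi-\bar\mu)\le\delta/s+Cs .$$
Replacing $F(z)$ by $F(\bar\mu)$ costs $Cs^\alpha$. Choose $s=(\delta/D)^{1/(1+\alpha)}$, where $D>0$ bounds all possible values of $\delta$. If $\delta=0$, let $s\to0$. ∎

Fix a solution and $T\ge1$. Below, $\|\cdot\|_p$ is the $L^p(0,T)$ norm and $0<h,H\le1$. Constants do not depend on $t,h,H$ or on the integer $N$ chosen in Step 2. Define
$$\delta_h(t)=-w(\mu_{t+h}-\mu_t,\ \rho_{t+h}-\rho_t)\ge0,$$
$$m_h(t)=h+|\rho_{t+h}-\rho_t|_o+\frac1h\int_0^h|\rho_{t+r}-\rho_t|_o\,dr,$$
$$\Omega(h)=\sup_{0<r\le h}\big\|\,|\rho_{\cdot+r}-\rho_\cdot|_o\big\|_4,\qquad \Theta(h)=\Omega(h)/\sqrt h .$$
Minkowski's inequality gives
$$\|m_h\|_4\le Ch+2\Omega(h).\tag{4}$$
By (L), $v_t$ is bounded. So the solution is norm-Lipschitz and, by (L) again, norm-$C^1$, with
$$\int_0^h\|v_{t+r}-v_t\|\,dr\le Ch\,m_h(t).\tag{5}$$

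### Step 1: a finite-difference energy inequality

Put
$$p_h(t)=\frac{\Sigma(\mu_{t+h},\rho_t)-\Sigma(\mu_t,\rho_t)}h .$$
These functions are continuous and uniformly bounded. As $h\to0$ they converge pointwise to $p_0(t)=\partial_1\Sigma(\mu_t,\rho_t)v_t$.

By (L), adding a constant to $\rho$ does not change $\Sigma$, so $\partial_2\Sigma$ annihilates constants. Writing $\eta=\rho_{t+h}-\rho_t$, the Lipschitz bound on $\partial_2\Sigma$ gives
$$V_{t+h}-V_t=hp_h(t)+\partial_2\Sigma(\mu_t,\rho_t)\eta+O(m_h(t)^2).$$
By (5), $\|v_t-(\mu_{t+h}-\mu_t)/h\|\le Cm_h(t)$. Hence (Q) gives
$$w(v_t,\eta/h)\le-\delta_h(t)/h^2+Cm_h(t)^2/h .$$
Applying (1) with input $\eta/h$, we obtain
$$\frac{V_{t+h}-V_t}h+\frac{\delta_h(t)}{h^2}\le p_h(t)-p_0(t)-\sigma_t+C_1\frac{m_h(t)^2}h .\tag{6}$$
Discard $-\sigma_t$ and integrate. Since $\int_0^T(V_t-V_{t+h})\,dt\le h\max V$, (4) yields
$$\|\delta_h\|_1\le Ch^2(1+\Theta(h))^2 .\tag{7}$$

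### Step 2: improved time regularity

We claim that *$\Theta$ is bounded on $(0,1]$, and that $\Theta(h)\to0$ as $h\to0$ if $\alpha>1/3$.*

Apply Lemma 7 to $\mu_t$ and $\mu_{t+H}$. By (5),
$$\|\mu_{t+\theta H}-\bar\mu\|=\Big\|\int_0^{\theta H}(v_{t+r}-v_t)\,dr-\theta\int_0^H(v_{t+r}-v_t)\,dr\Big\|\le CHm_H(t).$$
Also $\|\bar\mu-\mu_\tau\|\le CH$ for all $\tau\in[t,t+H]$. For such $\tau$ and all $\xi\in\mathcal P$, it follows that
$$b\big(\rho_{t+\theta H}-(1-\theta)\rho_t-\theta\rho_{t+H},\ \xi-\mu_\tau\big)\le CE_H(t),\tag{8}$$
where $E_H=\delta_H^\gamma+(Hm_H)^\alpha+H$.

Set $\kappa=\gamma-\frac14$. Then $0\le\kappa\le\min\{\frac14,\alpha-\frac13\}$, and $\kappa>0$ exactly when $\alpha>\frac13$. We have $m_H\le C$, and $\delta_H\le CH$ because $a\ge0$. Therefore
$$E_H\le CH^\kappa\big(\delta_H^{1/4}+(Hm_H)^{1/3}+H^{1/2}\big).$$
Now $\|\delta_H^{1/4}\|_4=\|\delta_H\|_1^{1/4}$ and $\|m_H^{1/3}\|_4\le C\|m_H\|_4^{1/3}$. So (4) and (7) give
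$$\|E_H\|_4\le CH^{1/2+\kappa}(1+\Theta(H))^{1/2}.\tag{9}$$

Let $N\ge2$, $h=H/N$, $t\in[H,T]$, $t'=t+h-H$ and $\eta=\rho_{t+h}-\rho_t$. Use (8) on $[t,t+H]$ with $\theta=1/N$, and on $[t',t'+H]$ with $\theta=1-1/N$. Taking $\tau=t$ both times gives
$$b(\eta,\xi-\mu_t)\le\tfrac CN|\rho_{t+H}-\rho_t|_o+CE_H(t),$$
$$b(-\eta,\xi'-\mu_t)\le\tfrac CN|\rho_{t'+H}-\rho_{t'}|_o+CE_H(t').$$
The left sides add up to $b(\eta,\xi-\xi')$. By (Q), $|\eta|_o$ is at most a constant times the sum of the right sides.

Take $L^4$ norms. By Hölder continuity, the omitted interval $[0,H]$ contributes at most $CH^{\alpha+1/4}\le CH^{1/2+\kappa}$. With (9), we get
$$\big\|\,|\rho_{\cdot+H/N}-\rho_\cdot|_o\big\|_4\le\tfrac CN\Omega(H)+CH^\kappa\big(H+\sqrt H\,\Omega(H)\big)^{1/2}.$$
The right side is nondecreasing in $H$, so it also bounds $\Omega(H/N)$. Divide by $\sqrt{H/N}$ and fix $N$ with $C/\sqrt N\le\frac14$. Then
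$$\Theta(H/N)\le\tfrac14\Theta(H)+C\sqrt N\,H^\kappa(1+\Theta(H))^{1/2}.\tag{10}$$
In particular, $\Theta(H/N)\le\frac12\Theta(H)+C'$ for some constant $C'$. Since $\Theta$ is bounded on $[1/N,1]$, iteration bounds it on $(0,1]$. If $\kappa>0$, then (10) gives $\limsup_{h\to0}\Theta\le\frac14\limsup_{h\to0}\Theta$. The claim follows.

### Step 3: the case α > 1/3

Let $0\le t_0\le t_1\le T$ and define
$$e_h(t)=\big(V_{t+h}-V_t-C_1m_h(t)^2\big)/h .$$
By (6), these continuous functions are uniformly bounded above, and $\limsup_{h\to0}e_h(t)\le-\sigma_t$. By (4) and Step 2, $\|m_h\|_2^2/h\to0$. Hence $\int_{t_0}^{t_1}e_h\to V_{t_1}-V_{t_0}$.

By Fatou's lemma, $-\limsup_ne_{1/n}$ is a measurable majorant of $\sigma_t$ whose integral over $[t_0,t_1]$ is at most $V_{t_0}-V_{t_1}$. Since $T$ is arbitrary, (2) follows.

### Step 4: the endpoint α = 1/3

Now $\Theta$ is only known to be bounded, and we use a cancellation. Here $w(\nu,\eta)=\langle\eta,\nu\rangle$. Since (1) holds for every $\eta$, it forces $\partial_2\Sigma=v$ and $-p_0(t)\ge\sigma_t$. It therefore suffices to prove
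$$J:=V_{t_1}-V_{t_0}-\int_{t_0}^{t_1}p_0\le0 .$$

With $\eta=\rho_{t+r}-\rho_t$, condition (L) gives
$$V_{t+r}-V_t=rp_r(t)+\int_0^1\langle\eta,v(\mu_t,\rho_t+s\eta)\rangle\,ds+O(r^{4/3}).$$
The trapezoid rule is exact for $s\mapsto v_t+s\Lambda(\eta)$. So semidifferentiability and (L) give
$$V_{t+r}-V_t=rp_r(t)+\tfrac12\langle\eta,v_t+v_{t+r}\rangle+\epsilon_r(t)|\eta|_o^2+O(r^{4/3}),$$
where the $\epsilon_r$ are measurable, uniformly bounded, and tend to zero pointwise. By Cauchy–Schwarz and dominated convergence,
$$\frac1r\int_0^T|\epsilon_r|\,|\eta|_o^2\,dt\le\|\epsilon_r\|_2\,\Theta(r)^2\to0 .$$
Consequently
$$J(r):=\frac1{2r}\int_{t_0}^{t_1}\langle\rho_{t+r}-\rho_t,\ v_t+v_{t+r}\rangle\,dt\to J\qquad(r\to0).$$

On the other hand, monotonicity gives
$$0\ge\langle\rho_{t+h}-\rho_t,\mu_{t+h}-\mu_t\rangle=\int_0^h\Big(\langle\rho_{t+r}-\rho_t,v_{t+r}\rangle+\langle\rho_{t+h}-\rho_{t+h-r},v_{t+h-r}\rangle\Big)dr .$$
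Integrate over $t\in[t_0,t_1]$, and shift $t$ by $h-r$ in the second term. The integrand is $O(h^{1/3})$, so the shift costs $O(h^{7/3})$ in total. Hence
$$0\ge\int_0^h2rJ(r)\,dr+O(h^{7/3})=h^2(J+o(1)).$$
Thus $J\le0$. This completes the proof of Theorem 1. ∎

## 6. The BNN and Smith dynamics

**Proof of Corollary 2.** The formulas in Section 1 show that $v$ and $\sigma$ are continuous and that $v\ge-|\rho|_o\,\mu$. They involve $\rho$ only through payoff differences, the map $x\mapsto x_+$ is Lipschitz, and $\partial_2\Sigma=v$. So (R) and (L) hold.

For a probability measure $m$ and bounded measurable functions $u,e$,
$$\int\big|(u+e)_+-u_+-e\mathbf 1_{u>0}-e_+\mathbf 1_{u=0}\big|\,dm\le\|e\|_\infty\,m\{0<|u|\le\|e\|_\infty\}=o(\|e\|_\infty).$$
For BNN, apply this with $m=\lambda$, $u=\rho-\langle\rho,\mu\rangle$ and $e=\eta-\langle\eta,\mu\rangle$. For Smith, take $m=\lambda\otimes\mu$, $u=\rho(s)-\rho(s')$ and $e=\eta(s)-\eta(s')$. Both dynamics are therefore semidifferentiable, and cases (B) and (C) apply. ∎

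**Proof of Theorem 4.** Put $\ell_1=2^{-d-3}\ell$, $p=\frac{d+1}{d+2}$ and $k=\ell_1^{1/(d+2)}$. Fix $\rho=F(\mu)$ and $y\in[\min\rho,\max\rho)$, and let $g=\max\rho-y$. Integrating only over $\{\rho\ge\max\rho-g/2\}$ gives
$$\Psi(y)\ge\ell_1g^{d+2},\qquad\text{hence}\qquad \Psi(y)^2/g\ge k\,\Psi(y)^{1+p}.\tag{11}$$
The level $y=\max\rho$ contributes zero to all the quantities below. Let $A=(\rho-y)_+$, so $0\le A\le g$.

For BNN, take $y=\langle\rho,\mu\rangle$. Then $\sigma=2\Psi(y)\int A\,d\lambda\ge4\Psi(y)^2/g$.

For Smith, $\sigma$ is the average over $y=\rho(s')$, with $s'$ distributed as $\mu$, of
$$\frac12\iint A(s)\Big(A(\tilde s)^2-\big(A(\tilde s)-A(s)\big)_+^2\Big)\,d\lambda(s)\,d\lambda(\tilde s).$$
For $x,x'\in[0,g]$ we have $x'^2-(x'-x)_+^2\ge x'\min(x,x')\ge xx'^2/g$. So this expression is at least $2\Psi(y)^2/g$.

Use (11) and, for Smith, Jensen's inequality. In both cases,
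$$\sigma\ge2kV^{1+p},\qquad V\ge\ell_1\operatorname{Gap}^{d+2}.$$
By (2), the continuous function $V_t$ has upper right Dini derivative at most $-2kV_t^{1+p}$. So $V_t^{-p}\ge2pkt\ge kt$ as long as $V_t>0$. Combining the bounds gives $\operatorname{Gap}(\mu_t)\le(\ell_1t)^{-1/(d+1)}$.

For optimality, take $S=[0,1]^d$ with Lebesgue measure and the constant game $F(\mu)(s)=-\max_is_i$. The hypothesis holds with $\ell=1$. Both dynamics satisfy $v\le\operatorname{Gap}(\mu)\,\lambda$ as measures. Starting from $\mu_0=\lambda$, the upper bound just proved gives, for $t\ge1$ and $r\le1$,
$$\mu_t([0,r]^d)\le r^d\Big(1+\int_0^t\operatorname{Gap}(\mu_\tau)\,d\tau\Big)\le Cr^dt^{d/(d+1)}.$$
For $r=c_0t^{-1/(d+1)}$ with $c_0>0$ small, this is at most $1/2$. Hence $\operatorname{Gap}(\mu_t)=\int\max_is_i\,d\mu_t\ge r/2$. ∎

## 7. A periodic orbit below the threshold

We prove Theorem 3. We first construct a travelling wave that solves the BNN equation for a prescribed payoff. We then define a monotone game that produces this payoff, one frequency at a time, using the following planar maps.

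**Lemma 8.** *Let $\zeta\in\mathbb C$ satisfy $|\zeta|=1$ and $\operatorname{Re}\zeta\le0$. There is a map $G_\zeta:\mathbb C\to\mathbb C$ with $G_\zeta(z)=\zeta z$ for $|z|\le1$ such that, for all $z,z'$ and all $\alpha\in[\frac14,1]$,*
$$\operatorname{Re}\big[\overline{(G_\zeta(z)-G_\zeta(z'))}\,(z-z')\big]\le0,\qquad |G_\zeta(z)-G_\zeta(z')|\le C|z-z'|^\alpha .$$
*The constant $C$ is absolute.*

*Proof.* For $r=|z|\ge1$, put
$$G_\zeta(z)=(\zeta\phi(r)-3\tau(r))z,\qquad \phi=\frac{4r^{1/4}-3}r,\qquad \tau=\frac{r^{1/4}-1}r .$$
The resulting map is locally Lipschitz and commutes with rotations. At $z=r>1$, for $h=h_1+ih_2$,
$$DG_\zeta(z)h=\big(\zeta(r\phi)'-3(r\tau)'\big)h_1+i(\zeta\phi-3\tau)h_2 .$$
Here $\phi\ge0$, $(r\phi)'\ge0$, $(r\phi)'-\phi=-3\tau$ and $(r\tau)'\ge\tau/4$. Therefore
$$\operatorname{Re}\big[\bar h\,DG_\zeta(z)h\big]\le-3\tau\big(h_1^2/4+h_2^2-|h_1h_2|\big)\le0 .$$
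The same sign holds inside the unit disc. Also
$$\|DG_\zeta(z)\|\le C\min(1,r^{-3/4})\le Cr^{\alpha-1}.$$
Integrating these two bounds along the segment from $z'$ to $z$ proves the lemma. ∎

**The profile.** Let $\Phi(y)=\cos y+\sin2y$, and set
$$p=\frac1{2\pi}\int_0^{2\pi}e^{iy}\Phi_+\,dy,\qquad q=\frac{-i}{2\pi}\int_0^{2\pi}e^{2iy}\Phi_+\,dy .$$
Write $\Phi_+=(\Phi+|\Phi|)/2$ and $\Phi=\cos y\,(1+2\sin y)$, and substitute $s=\sin y$. This gives
$$\operatorname{Im}p=\frac1{2\pi}\int_{-1}^1s\,|1+2s|\,ds=\frac{11}{24\pi}>0 .$$
The identity $\int_0^{2\pi}\Phi'\Phi_+\,dy=0$ gives $\operatorname{Im}q=-\frac12\operatorname{Im}p$.

**The wave.** Write $(x,y)$ for points of $S$. Choose non-overlapping intervals $I_k\subset[0,\frac12]$ of length $1/(4k^2)$, for $k\ge1$. Let $A_k(x)$ be the tent function on $I_k$ of height $(12k^32^{-k})^{1/2}$, and let $A_0=0$. Then $\int_0^1A_k^2\,dx=k2^{-k}$ for all $k\ge0$. Let $\chi(x)$ be the tent of height 1 on $[\frac12,1]$.

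For parameters $\beta\in[0,1]$ and $\omega>0$, define
$$\psi_k=(A_k(x)-iA_{k-1}(x))\,e^{i2^ky},$$
$$u_t=\beta\chi+\sum_{k\ge1}\operatorname{Re}\big(e^{i2^k\omega t}\psi_k\big)=\beta\chi(x)+\sum_{k\ge1}A_k(x)\,\Phi\big(2^k(y+\omega t)\big).$$
Both series converge uniformly. The tents do not overlap, so $(u_t)_+$ is obtained by replacing $\Phi$ with $\Phi_+$. In particular,
$$Z:=\int(u_t)_+\,d\lambda=Z_0+\beta/4,$$
where $Z_0>0$ does not depend on $t$, $\beta$ or $\omega$.

The probability measures
$$\mu_t=\int_0^\infty e^{-Zr}(u_{t-r})_+\lambda\,dr$$
form a periodic norm-$C^1$ curve satisfying
$$\dot\mu_t=(u_t)_+\lambda-Z\mu_t .\tag{12}$$

Integrating over the strips above $I_k$ and $I_{k-1}$ gives $\int\psi_k(u_t)_+\,d\lambda=e^{-i2^k\omega t}n_k$, where
$$n_k=k2^{-k}p+(k-1)2^{1-k}q,\qquad \operatorname{Im}n_k=2^{-k}\operatorname{Im}p .$$
Hence $\langle\psi_k,\mu_t\rangle=e^{-i2^k\omega t}z_k$, with
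$$z_k=\frac{n_k}{Z-i2^k\omega},\qquad \operatorname{Re}z_k=\frac{Z\operatorname{Re}n_k-\omega\operatorname{Im}p}{Z^2+4^k\omega^2}.$$
It follows that
$$\langle u_t,\mu_t\rangle=\frac{\beta^2}{6Z}+\sum_{k\ge1}\operatorname{Re}z_k .\tag{13}$$

**The parameters.** The numbers $Z|n_k|$ are bounded and $\sum_k|z_k|\le C/\omega$, uniformly in $\beta$. Fix $\omega$ so large that $\operatorname{Re}z_k<0$ for all $k$ and $\beta$, and that (13) is positive at $\beta=1$.

The expression (13) is continuous in $\beta$ and negative at $\beta=0$. Fix $\beta$ at which it vanishes. Then (12) is exactly the BNN equation $\dot\mu_t=v(\mu_t,u_t)$. Moreover, for some $c_0>0$,
$$|z_k|\ge\frac{\operatorname{Im}n_k}{Z+2^k\omega}\ge c_04^{-k}.$$

**The game.** Put $\zeta_k=|z_k|/z_k$, which has negative real part. Define
$$F(\mu)=\beta\chi+\sum_{k\ge1}\operatorname{Re}\Big[\,\overline{G_{\zeta_k}\big(\langle\psi_k,\mu\rangle/|z_k|\big)}\ \psi_k\Big].$$
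Each summand is weakly continuous in $\mu$, and is monotone by Lemma 8.

Let $\alpha\in[\frac14,\frac13)$. We have $\|\psi_k\|_\infty\le Ck^{3/2}2^{-k/2}$ and $G_{\zeta_k}(0)=0$. So both the supremum norm and the α-Hölder constant of the $k$th summand are at most
$$C\|\psi_k\|_\infty^{1+\alpha}|z_k|^{-\alpha}\le Ck^2\,2^{-k(1-3\alpha)/2}.$$
These bounds are summable. Thus $F$ is a monotone game that is α-Hölder for all these $\alpha$, and hence for every $\alpha<1/3$.

On the curve $\mu_t$, the argument of $G_{\zeta_k}$ is $e^{-i2^k\omega t}/\zeta_k$. It has modulus 1, so the value of $G_{\zeta_k}$ is $e^{-i2^k\omega t}$. Therefore $F(\mu_t)=u_t$, and $\mu_t$ is a periodic BNN solution of the game $F$. Its gap is $\max u_t$, a positive constant. ∎

By Corollary 2, a second solution starts from each point of this orbit and approaches NE. So uniqueness fails in this game, and case (B) cannot be extended to all solutions without it. The construction uses infinitely many strategies. I do not know whether any Hölder condition is needed when $S$ is finite.

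## References

1. B. G. Anderson, J. Li, S. Sojoudi, M. Arcak, *Evolutionary games on infinite strategy sets: convergence to Nash equilibria via dissipativity*, arXiv:2312.08286.
2. B. G. Anderson, *Choice paralysis in evolutionary games*, arXiv:2509.10567.
3. M. Arcak, N. C. Martins, *Dissipativity tools for convergence to Nash equilibria in population games*, IEEE Trans. Control Netw. Syst. 8 (2021).
4. G. W. Brown, J. von Neumann, *Solutions of games by differential equations*, Ann. of Math. Studies 24 (1950).
5. M.-W. Cheung, *Pairwise comparison dynamics for games with continuous strategy space*, J. Econom. Theory 153 (2014).
6. P. Constantin, W. E, E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).
7. G. L. Eyink, *Energy dissipation without viscosity in ideal hydrodynamics I*, Physica D 78 (1994).
8. M. J. Fox, J. S. Shamma, *Population games, stable games, and passivity*, Games 4 (2013).
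9. J. Hofbauer, J. Oechssler, F. Riedel, *Brown–von Neumann–Nash dynamics: the continuous strategy case*, Games Econom. Behav. 65 (2009).
10. J. Hofbauer, W. H. Sandholm, *Stable games and their dynamics*, J. Econom. Theory 144 (2009).
11. T. Jeng, N. C. Martins, *Learning in large populations with anticipatory payoffs: Bregman meets Willems and Lyapunov*, arXiv:2610.04086.
12. N. C. Martins, J. Certório, M. S. Hankins, *Counterclockwise dissipativity, potential games and evolutionary Nash equilibrium learning*, IEEE Trans. Automat. Control (2025).
13. M. J. Smith, *The stability of a dynamic model of traffic assignment: an application of a method of Lyapunov*, Transportation Sci. 18 (1984).
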